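\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Law}{\mathsf{L}}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\sb}{\mathsf{b}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\nn}{\mathrm{nn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Up to dimension three, the nearest neighbor graph\\ retains only dimension and dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
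Azadkia and Chatterjee's correlation coefficient uses the covariates only through their nearest neighbor graph. Han and Huang showed that, for manifold data, its limiting null variance depends only on the manifold dimension $m$. We determine everything that the graph and the responses retain, under independence and under dependence. On closed manifolds with $m\le3$, and for positive densities of H\"older exponent $s>m/4$, their joint law is determined up to a vanishing total variation error by $m$ and by the distribution of the conditional law of $Y$ given $X$. The metric, the topology and the covariate density leave no trace. The conclusion fails if $m\ge4$ or $s\le m/4$. As a consequence, $n^{-1/4}$ is a detection barrier for every independence test built on this graph.
\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of $(X,Y)$, where $X$ takes values in a compact, connected, smooth Riemannian manifold $M$ of dimension $m$ without boundary. Distances are measured by $\rho$, which is either the geodesic distance or, for a submanifold of $\mathbb R^d$, the Euclidean distance. Let $\nn(i)$ index the nearest neighbor (NN) of $X_i$, with ties broken by a uniformly random priority order, and let $G_n$ be the directed graph on $\{1,\dots,n\}$ with edges $i\to\nn(i)$. For a continuous real response with ranks $R_i$, Azadkia and Chatterjee \cite{AC} proposed
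\[
\xi_n=\frac{6}{n^2-1}\sum_{i=1}^n\min\{R_i,R_{\nn(i)}\}-\frac{2n+1}{n-1}.
\]
It estimates the dependence measure $\xi$ of \cite{DSS}. Han and Huang \cite{HH} proved that, under independence, $\sqrt n\,\xi_n$ is asymptotically normal with a variance that involves the covariates only through $m$.

The coefficient $\xi_n$ is one function of the data
\[
\D_n:=(G_n,Y_1,\dots,Y_n).
\]
Others are the one-neighbor versions of the two-sample statistics of \cite{Schilling,Henze} and of the kernel coefficients of \cite{DGS}. We ask whether adaptivity to the manifold is a property of a few statistics under independence, or of $\D_n$ itself.

We allow $Y$ to take values in any standard Borel space with a reference probability measure $\nu$. By a \emph{model} we mean the triple of $M$, $\rho$ and the law of $(X,Y)$.

\begin{assumption}\label{ass}
The pair $(X,Y)$ has a density $\mu(x,y)=f(x)p_x(y)$ with respect to $\mathrm{vol}\otimes\nu$, where $f$ is the density of $X$. For some $s\in(0,1]$ and $H<\infty$,
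\[
H^{-1}\le\mu\le H,\qquad |\mu(x,y)-\mu(x',y)|\le H\,\mathrm{dist}(x,x')^s .
\]
\end{assumption}

The \emph{dependence law} $Q$ of a model is the distribution of the random probability measure $\Pp(Y\in\cdot\mid X)$. It is a point mass exactly under independence, and $\xi$ is a function of it. It is unchanged by bijective recodings of $X$, the kind of invariance that R\'enyi \cite{Renyi} asked of a dependence measure. Primes will refer to a second model with the same $\nu$, and $\TV$ is the total variation distance between laws. Our main result is that $(m,Q)$ is a complete asymptotic invariant of $\D_n$.

\begin{theorem}[What the graph retains]\label{thm:main}
Fix two models satisfying Assumption~\ref{ass}.
\begin{itemize}
\item[(a)] If $(m,Q)=(m',Q')$ and $s>m/4$, then $\TV(\D_n,\D_n')\to0$.
\item[(b)] If $(m,Q)\ne(m',Q')$, then $\TV(\D_n,\D_n')\to1$.
\end{itemize}
\end{theorem}

Since $s\le1$, part (a) concerns $m\le3$. It is a special case of the following uniform bound, in which the densities may depend on $n$.

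\begin{theorem}[Uniform version]\label{thm:uniform}
Fix $(M,\rho)$ and $(M',\rho')$ of the same dimension $m\le3$, and fix $s\in(m/4,1]$, $H<\infty$ and $\beta>1/4$. There is $n_0$ such that the following holds for $n\ge n_0$. If both models satisfy Assumption~\ref{ass}, and $X$ and $X'$ can be coupled so that almost surely
\begin{equation}\label{eq:coupling}
\|p_X-p'_{X'}\|_\infty\le n^{-\beta},\qquad \E(p_X\mid X')=p'_{X'},
\end{equation}
then $\TV(\D_n,\D'_n)\le\exp\{-(\log n)^{1/100}/15\}$.
\end{theorem}

Neither the restriction on $m$ nor that on $s$ can be relaxed, on any manifold, even under independence.

\begin{theorem}[Sharpness]\label{thm:sharp}
Fix $(M,\rho)$.
\begin{itemize}
\item[(a)] If $m\ge4$, there are two positive $C^\infty$ densities on $M$ with $\liminf_n\TV(G_n,G_n')>0$. If $m\ge5$, the limit can be made $1$.
\item[(b)] If $s\in(0,1]$ and $s\le m/4$, there are densities $f_n$ satisfying Assumption~\ref{ass} with a fixed $H$ such that $\liminf_n\TV(G_n,G_n')>0$, where $G_n$ is drawn from $f_n$ and $G_n'$ from the uniform density. If $s<m/4$, the limit is $1$.
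\end{itemize}
\end{theorem}

\begin{remark}
Assumption~\ref{ass} is stronger than the absolute continuity that suffices for the limit theorem of \cite{HH}. Theorem~\ref{thm:sharp}(b) shows that smoothness is needed for a statement about the whole graph. We do not treat boundaries, densities that vanish or are unbounded, or more than one neighbor. The rate in Theorem~\ref{thm:uniform} is not optimized.
\end{remark}

\subsection{Literature review}

Limit theory for $\xi_n$ and its conditional version has been developed in \cite{DGS,SDH,LH,HH,GHL}. Three lines of work are closest to the results above.
\begin{enumerate}
\item[(1)] Many individual NN statistics have limit laws that do not depend on the density; see \cite{BB,Schilling,Henze}. On manifolds, Penrose and Yukich \cite{PY} proved general laws of large numbers and central limit theorems for local functionals, and Han and Huang \cite{HH} found the null variance of $\xi_n$.
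\item[(2)] The detection threshold $n^{-1/4}$ was found by Bhattacharya \cite{Bha} for the NN two-sample test in dimension at most eight, and by Auddy, Deb and Nandy \cite{ADN} for Chatterjee's univariate coefficient.
\item[(3)] Dubin, Gorski and Michelen \cite{DGM} showed that a supercritical random geometric graph determines the manifold. Second-order corrections to expectations, caused by curvature or by the density gradient, were computed for NN distances in \cite{PM} and for three-vertex counts in geometric graphs in \cite{HNS}.
\end{enumerate}
The present results differ from these as follows.
\begin{enumerate}
\item[(1)] The limit theorems above treat finitely many statistics. Theorem~\ref{thm:main} treats all of them at once, including those that look for rare components, and it covers dependent data. Unlike those limit theorems, it holds only up to dimension three.
\item[(2)] The thresholds above concern particular tests. Theorem~\ref{thm:uniform} gives a lower bound for all tests based on $\D_n$.
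\item[(3)] In contrast with \cite{DGM}, the NN graph cannot distinguish a two-dimensional sphere from a torus. The expansion used for Theorem~\ref{thm:sharp} is of the same kind as those in \cite{PM,HNS}.
\end{enumerate}
We borrow three devices. Descending chains bound the size of components, as in \cite{HM}. A binomial summand is extracted to smooth a lattice law, as in \cite{PP,BX}. The telescoping in Lemma~\ref{lem:swap} is a version, for convolutions of measures, of the expansion that Tikhomirov \cite{Tik} and Heinrich \cite{Hei} used for characteristic functions.

\subsection{Proof sketch}\label{sec:sketch}

At the scale of neighboring points, a model differs from a flat homogeneous one by about $n^{-s/m}$. Adding this error over $n$ points gives nothing useful, so two gains are needed. First, the error cancels to first order when averaged over $M$, which leaves $n^{-2s/m}$. Second, $\D_n$ does not record where a component came from, so a local perturbation of size $\delta$ costs only $\delta/\sqrt n$. The total is $n^{1/2-2s/m}$. To compare two different manifolds, we sample from both and move the sampling effort continuously from one to the other.

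We now state the lemmas, under the hypotheses of Theorem~\ref{thm:uniform} and for large $n$. Put
\[
L=\log n,\quad K=L^{1/4},\quad \ell=L^{26},\quad R=L^{60},\quad \tau=R^{-5},\quad v_0=\exp(L^{1/100}).
\]
Let $v,w\ge v_0$ with $v+w=n$, and put $u=\min(v,w)$ and $\eps=R^4u^{-2/m}$. Positive constants $c,C$ depend only on the quantities fixed in Theorem~\ref{thm:uniform}. We write $A\lesssim B$ for $A\le L^CB$. A quantity is \emph{negligible} if it is $O(n^{-j})$ for every $j$. Note that every power of $L$ is $u^{o(1)}$.

\paragraph{Systems.} We regard responses as marks. A \emph{system} is a marked Poisson process with a distance, of one of two kinds.
\begin{itemize}
\item For $v_0\le v\le n$, the system $M_v$ has intensity $v\mu$, and lengths are measured in a unit $r\asymp v^{-1/m}$. The graph does not depend on the unit. The system $M'_w$ is defined likewise.
\item A \emph{torus} is a flat cubic torus with side of order $R$ and marked intensity between $c$ and $C$. The standard torus $\T$ has side $40R$.
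\end{itemize}
A \emph{chart} is a system of normal coordinates, in the chosen unit, on a ball $B_a=\{|z|<a\}$ with $a=O(R)$. In a chart of $M_v$ the distance differs from the Euclidean one by at most $Cr^2R^3\le\eps$, and the volume element is $1+O(\eps)$. To \emph{patch} a system on a chart ball is to copy into it, from a chart of another system, the intensity and the distances between pairs of points of the ball. Patched systems count as systems. The only torus we patch is $\T$, on $B_R$.

A function $W$ of the marked points in a chart ball is \emph{tame} if $|W|\lesssim1$ whenever that ball contains at most $R^4$ points, and $\|W\|_q\lesssim1$ for each fixed $q$. Having more than $R^4$ points in a chart ball is a negligible event.

Let $N$ be the multiset of marked components of the NN graph, each taken up to isomorphism, with $N=0$ if there are fewer than two points. Multisets can be added, so their laws can be convolved. For a weight $W$, define the signed measure
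\[
\Law(W):=\E[W\delta_N],\qquad \|\Law(W)\|\le\E|W|,
\]
where $\|\cdot\|$ is the total variation norm. A subscript on $\Law$ indicates the system. Let $\alpha_v$ and $\alpha'_w$ be the laws of $N$ for $M_v$ and $M'_w$, and let $\Sigma$ be the disjoint union of these two independent systems. Put
\[
\lambda:=\Law_\Sigma(1)=\alpha_v*\alpha'_w,\qquad \|\sigma\|_\lambda:=\|\sigma*\lambda\|.
\]
Then $\|\sigma*\sigma'\|_\lambda\le\|\sigma'\|\,\|\sigma\|_\lambda$.

\begin{lemma}[Small components]\label{lem:small}
In a system of total intensity $V$, and for $C\le t\le L^2$, outside an event of probability $CVe^{-ct}$ every edge has length at most $t$ and every component has at most $t^{13}$ vertices.
\end{lemma}

Let $N^\flat$ be obtained by deleting edges longer than $\ell$ and keeping the components with between $2$ and $\ell$ vertices. By Lemma~\ref{lem:small}, $N^\flat=N$ outside a negligible event. Whether a vertex belongs to a kept component, and what that component is, is determined by the marked points within distance $\ell_1:=10\ell^2$ of it.

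The NN graph is a discontinuous function of the distance. The next lemma nevertheless converts a change of distance into a small change of weight.

\begin{lemma}[Near ties]\label{lem:tie}
Let $B_{4a}$ be a chart, with $a\asymp R$. Let $\rho_1,\rho_2$ be the distances before and after patching on $B_a$, in either order, and keep the intensity fixed. For every tame function $W$ of the points in $B_{4a}$ there is a tame function $S$ of the same points with
\[
\E S=0,\qquad \|S\|_2\lesssim u^{-2/3},\qquad \|\Law_{\rho_1}(W)-\Law_{\rho_2}(W+S)\|\lesssim u^{-4/3}.
\]
\end{lemma}

The \emph{type} of a component is its unmarked isomorphism class. A type with $j$ vertices is \emph{good} if $j\le K$ and the configurations in $B_1^j$ whose Euclidean NN graph has this type have Lebesgue measure at least $e^{-K^2}$. A collection of components is good if it has at most $e^{K/2}$ members, all of good type. A \emph{good law} is the law of one component of a fixed good type whose marks are independent with densities at most $C$. Let $\kappa_2$ be the law of a two-vertex component with independent marks of law $\nu$.

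\begin{lemma}[Good components]\label{lem:good}
The components of a torus fail to form a good collection with probability $\lesssim e^{-L^{1/60}}+u^{-4/3}$. For $M_{v_0}$ and $M'_{v_0}$ this probability is $\lesssim v_0^{-1/3}$.
\end{lemma}

\begin{lemma}[Reservoir]\label{lem:res}
Let $v\ge n/2$, and let $O$ be a ball of radius $O(R)$ in $M_v$ that contains the patch, if there is one. Then $N^\flat=N_0+\zeta_1+\dots+\zeta_J$, where for some $\sigma$-field $\mathcal F$:
\begin{itemize}
\item[(a)] $N_0$, $J$ and the marked points in $O$ are $\mathcal F$-measurable, and $J\ge cn$ outside a negligible event;
\item[(b)] given $\mathcal F$, the $\zeta_i$ are independent, consist of components outside $O$, and have laws that do not depend on the points in $O$;
\item[(c)] these laws dominate $c(\delta_0+\kappa_2)$, and dominate $e^{-2K^2}(\delta_0+\kappa)$ for every good law $\kappa$.
\end{itemize}
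If $\vartheta$ is the conditional law of a sum of at least $\sqrt n$ of the $\zeta_i$, and $\chi$ is the law of a good collection of components given their positions, then
\begin{equation}\label{eq:smooth}
\|(\chi-\delta_0)*\vartheta\|\le e^{-K/2}.
\end{equation}
\end{lemma}

One of the two parts of $\Sigma$ always has intensity at least $n/2$ and so provides a reservoir. In its presence, a local weight can be moved between two places with identical surroundings.

\begin{lemma}[Exchange]\label{lem:swap}
Add one or two independent tori to $\Sigma$, which may be patched. Suppose that two of the systems, at least one of them a torus, have the same marked intensity and distance on a chart $B_{2a}$, with $a\asymp R$. Let $S$ be a tame function of the points in $B_a$, with values $S_1,S_2$ on these two systems. Then, for the union of all the systems, $\|\Law(S_1-S_2)\|$ is negligible.
\end{lemma}

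The law of a torus can be approximately divided out. For a probability measure $\sb$ put
\[
k=\lceil 2L^{-1/70}\log u\rceil,\qquad \sb^-=\sum_{j=0}^{k-1}(\delta_0-\sb)^{*j}.
\]
Then $\sb*\sb^-=\delta_0-(\delta_0-\sb)^{*k}$ and $\|\sb^-\|\le2^k=u^{o(1)}$.

\begin{lemma}[Inversion]\label{lem:inv}
If $\sb$ is the law of $N$ for a torus and $W$ is a tame function on $\Sigma$, then
$\|(\delta_0-\sb)^{*k}*\Law_\Sigma(W)\|\lesssim u^{-7/6}$.
\end{lemma}

A marked intensity $\gamma(z,y)$ on $\T$ is \emph{admissible} if $\|\gamma-c_0p\|_\infty=O(\tau)$ for some constant $c_0\asymp1$ and some conditional density $p$ of one of the two models. Let $\Law_\gamma$ refer to $\T$ with this intensity and the flat distance. The next lemma is the source of the gain $n^{-1/2}$.

\begin{lemma}[Delocalization]\label{lem:deloc}
If $\gamma$ is admissible and $S$ is a tame function of the points in $B_{5R}$ with mean zero under $\gamma$, then
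$\|\Law_\gamma(S)\|_\lambda\lesssim n^{-1/2}\|S\|_2+u^{-7/6}$.
\end{lemma}

Finally, let $V_m$ be the volume of $B_1$. Let $\bar W$ be the number of points in $B_1$, minus its mean, divided by $V_m$. Define
\[
\sa_\gamma=\Law_\gamma(\bar W),\qquad \sb_\gamma=\Law_\gamma(1),\qquad \K(\gamma)=\sa_\gamma*\sb_\gamma^- .
\]
The measure $\K(\gamma)$ describes the effect of raising the intensity near the origin.

\begin{lemma}[Regularity]\label{lem:reg}
For admissible $\gamma$ and bounded $h,h'$ with $\|h\|_\infty,\|h'\|_\infty\le1$,
\[
\|\K'(\gamma)[h]\|_\lambda+\|\K''(\gamma)[h,h']\|_\lambda\le u^{o(1)}(n^{-1/2}+u^{-7/6}).
\]
\end{lemma}

With these lemmas we show that raising $v$ changes $\lambda$ at the rate $\lambda*\E\K(p_X)$, up to a small error. This rate depends only on $Q$, so lowering $w$ cancels it.

\subsection{Some statistical consequences}

Let $m\le3$ and $s>m/4$.
\begin{enumerate}
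\item[(i)] \emph{Every null distribution is universal.} Under independence, $G_n$ is asymptotically indistinguishable from the NN graph of uniform points on a flat torus. Hence all statistics of $G_n$ and of the ranks of a continuous response can be calibrated by one simulation per dimension.
\item[(ii)] \emph{The choice of metric is asymptotically irrelevant.} A diffeomorphism applied to $X$ preserves $Q$. Rescaling coordinates, or changing the embedding or the metric, therefore changes the power of any test based on $\D_n$, and the law of any estimator, by $o(1)$.
\item[(iii)] \emph{The threshold $n^{-1/4}$ belongs to the graph.} Let $\nu$ be the law of $Y$, and suppose $\sup_x\|p_x-1\|_\infty\le n^{-\beta}$ with $\beta>1/4$. Then \eqref{eq:coupling} holds with $p'\equiv1$, so no test of independence based on $\D_n$ has power above its size by more than $o(1)$.
\end{enumerate}
The exponent in (iii) is sharp. Let $p_x=1+\theta_n\psi(x,\cdot)$ for a fixed, nonzero, bounded $\psi$ that is H\"older in $x$. Choose a bounded $\phi$ with $\int\phi\,d\nu=0$ such that $\psi_\phi(x)=\int\phi\,\psi(x,\cdot)\,d\nu$ is not identically zero. Then $\sum_i\phi(Y_i)\phi(Y_{\nn(i)})$ has mean $n\theta_n^2\{\E\psi_\phi(X)^2+o(1)\}$, and variance $O(n)$ by the argument in Section~\ref{sec:main}. It detects the alternative once $n^{1/4}\theta_n\to\infty$.

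\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:uniform}}

Put
\[
\eta=u^{-7/6}+n^{-1/2}\big(u^{-2s/m}+n^{-2\beta}\big),
\]
and write $\sigma\approx\sigma'$ if $\|\sigma-\sigma'\|\le u^{o(1)}\eta$. Steps 1--4 show that the derivative of $\lambda=\alpha_v*\alpha'_{n-v}$ in $v$ is $\approx0$. We use the unit $r=v^{-1/m}$ and write $\mu_x=\mu(x,\cdot)$.

\medskip\noindent\textbf{Step 1: the derivative is an integral of local terms.}
Let $\omega$ be the point set of $M_v$. Differentiating the Poisson weights gives $d\alpha_v/dv=\Law_{M_v}((|\omega|-v)/v)$. Let $\bar W_x$ be $\bar W$ in the chart at $x$. A geodesic ball of radius $r$ has volume $V_m(1+O(r^2))/v$. Hence $\int_M\bar W_x\,dx$ differs from $(|\omega|-v)/v$ by a centered Poisson integral of $L^2$ norm $O(r^2v^{-1/2})=O(v^{-7/6})$. Therefore
\begin{equation}\label{eq:der}
\frac{d\alpha_v}{dv}*\alpha'_w\approx\int_M\Law_\Sigma(\bar W_x)\,dx .
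\end{equation}

\medskip\noindent\textbf{Step 2: passing to the torus.}
Fix $x$ and an orthonormal frame at $x$. Give $\T$ the intensity $\mu_x$ and patch it on $B_R$ with this chart. Its intensity becomes $\gamma=\mu_x+h$ with $\|h\|_\infty\lesssim u^{-s/m}$, which is admissible. Let $\tilde\sa$ and $\tilde\sb$ be $\Law(\bar W)$ and $\Law(1)$ for the patched torus.

By Lemma~\ref{lem:swap}, $\Law_\Sigma(\bar W_x)*\tilde\sb-\lambda*\tilde\sa$ is negligible. Convolving with $\tilde\sb^-$ and using Lemma~\ref{lem:inv} gives $\Law_\Sigma(\bar W_x)\approx\lambda*\tilde\sa*\tilde\sb^-$. Lemmas~\ref{lem:tie} and~\ref{lem:deloc} give
\[
\|\tilde\sa-\sa_\gamma\|_\lambda+\|\tilde\sb-\sb_\gamma\|_\lambda\lesssim n^{-1/2}u^{-2/3}+u^{-7/6}\lesssim u^{-7/6}.
\]
Also, $\tilde\sb^--\sb_\gamma^-$ is the convolution of $\tilde\sb-\sb_\gamma$ with a measure of norm at most $k2^k$. Thus $\Law_\Sigma(\bar W_x)\approx\lambda*\K(\gamma)$.

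Write $\Phi_x[\cdot]=\lambda*\K'(\mu_x)[\cdot]$. By Taylor's formula and Lemma~\ref{lem:reg}, $\lambda*\K(\gamma)\approx\lambda*\K(\mu_x)+\Phi_x[h]$. The volume element contributes $O(\eps)$ to $h$ and can be dropped. Averaging over frames gives
\begin{equation}\label{eq:local}
\Law_\Sigma(\bar W_x)\approx\lambda*\K(\mu_x)+\Phi_x[h_x],\qquad
h_x(z)=\one_{B_R}(z)\,\mathrm{avg}_e\,(\mu_{x^+}-\mu_x).
\end{equation}
Here $x^+=\exp_x(r|z|e)$, and the average is over unit tangent vectors $e$ at $x$.

\medskip\noindent\textbf{Step 3: the first-order term cancels.}
If $\mathrm{dist}(x,x')\le2Rr$ and $\|g\|_\infty\lesssim u^{-s/m}$, Lemma~\ref{lem:reg} gives
\begin{equation}\label{eq:cont}
\Phi_x[g]\approx\Phi_{x'}[g].
\end{equation}
Partition $M$ into cells $E_j$ of diameter at most $r$ such that a ball of radius $Rr$ meets $\lesssim1$ of them, and choose $x_j\in E_j$. By \eqref{eq:cont},
\[
\int_M\Phi_x[h_x]\,dx\approx\sum_j\Phi_{x_j}\Big[\int_{E_j}h_x\,dx\Big].
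\]
For fixed $z$, the pair $(x,x^+)$ has a symmetric law under the Liouville measure, since the geodesic flow and the reversal of direction preserve that measure. Hence $\int_{E_j}h_x\,dx=\int_Mg_{j,x}\,dx$, where
\[
g_{j,x}(z)=\tfrac12\one_{B_R}(z)\,\mathrm{avg}_e\Big[\big(\one_{E_j}(x)-\one_{E_j}(x^+)\big)(\mu_{x^+}-\mu_x)\Big].
\]
For each $x$, only $\lesssim1$ of the $g_{j,x}$ are nonzero, and their sum is zero. By \eqref{eq:cont} again,
\[
\sum_j\Phi_{x_j}[g_{j,x}]\approx\Phi_x\Big[\sum_jg_{j,x}\Big]=0 .
\]
So the term $\Phi_x[h_x]$ in \eqref{eq:local} has integral $\approx0$.

\medskip\noindent\textbf{Step 4: scale invariance.}
Dilation by $f(x)^{1/m}$ turns $\T$ with intensity $\mu_x$ into a torus with intensity $p_x$ and the same NN graph. Let $\sa^\circ,\sb^\circ$ be $\Law(\bar W),\Law(1)$ for the dilated torus. On a homogeneous torus, translation invariance allows us to replace $\bar W$ by the centered total number of points divided by the volume. Hence $\sb_{\mu_x}=\sb^\circ$ and $\sa_{\mu_x}=f(x)\sa^\circ$.

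By Lemma~\ref{lem:swap}, $\|\sa^\circ*\sb_{p_x}-\sa_{p_x}*\sb^\circ\|_\lambda$ is negligible. Convolving with both approximate inverses and using Lemma~\ref{lem:inv} gives $\lambda*\K(\mu_x)\approx f(x)\,\lambda*\K(p_x)$.

The right side of \eqref{eq:der} is therefore $\approx\lambda*\E\K(p_X)$. The same argument applies to $M'_w$, with the same $\lambda$ and $\K$. By \eqref{eq:coupling} and Lemma~\ref{lem:reg},
\[
\frac{d\lambda}{dv}\approx\lambda*\E\big[\K(p_X)-\K(p'_{X'})\big]
\approx\lambda*\E\,\K'(p'_{X'})[p_X-p'_{X'}]=0 .
\]

\medskip\noindent\textbf{Step 5: integration and the end points.}
Since $2s/m>1/2$ and $\beta>1/4$,
\[
\int_{v_0}^{n-v_0}u^{o(1)}\eta\,dv\le v_0^{-1/6+o(1)}+n^{-c}.
\]
At $v=n-v_0$, condition on the positions in $M'_{v_0}$. Lemma~\ref{lem:good} and \eqref{eq:smooth} give $\|\alpha_{n-v_0}*(\alpha'_{v_0}-\delta_0)\|\lesssim v_0^{-1/3}$. Comparing the Poisson numbers of points gives $\|\alpha_{n-v_0}-\alpha_n\|\le Cv_0/\sqrt n$. The other end is symmetric. Thus, for large $n$,
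\begin{equation}\label{eq:poisson}
\|\alpha_n-\alpha'_n\|\le v_0^{-1/7}.
\end{equation}

\medskip\noindent\textbf{Step 6: fixed sample size.}
Let $\alpha^{(j)}$ be the law of $N$ for $j$ observations, let $d_j=\|\alpha^{(j)}-\alpha'^{(j)}\|$, and let $\pi_j$ be the Poisson$(n)$ probabilities. Since $N$ determines the number of points, $\sum_j\pi_jd_j=\|\alpha_n-\alpha'_n\|$. By exchangeability, $\D_n$ is a uniformly random labeling of $N$, so $d_n=2\TV(\D_n,\D_n')$.

By Lemma~\ref{lem:res}(c), up to a negligible error, $\alpha_n$ is a mixture of translates of the measures $\sum_i2^{-J'}\binom{J'}{i}\kappa_2^{*i}$ with $J'\ge cn$. Prescribing the total number of vertices selects at most one $i$, and consecutive binomial probabilities differ by at most $C/J'$. Restricting $\alpha_n-\kappa_2*\alpha_n$ to multisets with $j+2$ vertices therefore gives
\[
\|\pi_{j+2}\alpha^{(j+2)}-\pi_j\,\kappa_2*\alpha^{(j)}\|\le C/n .
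\]
For $|j-n|\le\sqrt n$ we have $\pi_j\ge c/\sqrt n$, and so $\|\alpha^{(j+2)}-\kappa_2*\alpha^{(j)}\|\le C/\sqrt n$. The same holds for the second model, with the same $\kappa_2$. Hence $d_{j+2}\le d_j+C/\sqrt n$.

Put $\delta=v_0^{-1/14}$. The integers $j\in[n-\delta\sqrt n,n]$ with the parity of $n$ carry Poisson mass at least $c\delta$. By \eqref{eq:poisson}, one of them has $d_j\le C\delta$. It follows that $d_n\le C\delta$, which proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $Q=Q'$, there is a coupling with $p_X=p'_{X'}$, so (a) follows from Theorem~\ref{thm:uniform}.

For (b), we first note that in-degrees are bounded in every dimension. If $x$ is the NN of both $x_1$ and $x_2$, then $\rho(x_1,x_2)\ge\max_i\rho(x,x_i)$. This forces the directions from $x$ to $x_1$ and $x_2$ to make an angle bounded below. In the Euclidean case the angle is at least $\pi/3$; in the geodesic case the bound follows because $\exp_x$ is uniformly Lipschitz on bounded sets. Thus replacing one observation changes boundedly many edges. By the Efron--Stein inequality, a sum of bounded functions over directed paths of a fixed length has variance $O(n)$.

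Each component contains exactly one mutual pair of neighbors. So the number $\C_n$ of components is such a sum, and
\begin{equation}\label{eq:var}
\mathrm{Var}(\C_n)=O(n).
\end{equation}

Given $X_1=x$, the rescaled sample near $x$ converges to a homogeneous Poisson process in $\mathbb R^m$ with independent marks of density $p_x$, and $\rho$ converges to the Euclidean distance. Hence $2\C_n/n\to\kq_m$ in probability. Here $\kq_m=V_m/U_m$, and $U_m$ is the volume of the union of two unit balls whose centers are one unit apart. Since $\kq_m$ is strictly decreasing in $m$ \cite[Lemma 1.1(a)]{HH}, different dimensions are distinguished consistently.

Now let $m=m'$, and fix measurable sets $A_1,\dots,A_j$. Consider the fraction of indices $i$ for which $i,\nn(i),\dots,\nn^{j-1}(i)$ are distinct and their responses lie in $A_1,\dots,A_j$, respectively. By the same argument it converges in probability to
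\[
c_{m,j}\,\E\prod_{l=1}^j\Pp(Y\in A_l\mid X),
\]
where $c_{m,j}>0$ is the probability that the first $j$ vertices of the NN path from the origin are distinct in the Poisson limit. These mixed moments determine $Q$. If $Q\neq Q'$, one of them separates the two models. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Responses play no role here, and the symbols of Section~\ref{sec:sketch} are not in force. If two variables have standard deviations $\sigma_1,\sigma_2$ and means that differ by $\delta>0$, a maximal coupling and the Cauchy--Schwarz inequality show that their total variation distance is at least $\{\delta/(\delta+\sigma_1+\sigma_2)\}^2$. In view of \eqref{eq:var}, it suffices to compare the means of $\C_n$.

Let $U(x,x')$ be the union of the $\rho$-balls of radius $\rho(x,x')$ about $x$ and $x'$. Up to an exponentially small error caused by ties,
\begin{equation}\label{eq:mean}
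\frac2n\E\C_n=(n-1)\iint\Big(1-\int_{U(x,x')}f\Big)^{n-2}f(x)f(x')\,dx\,dx' .
\end{equation}
Only close pairs matter, and we write them as $x,x'=\exp_z(\mp y/2)$. Let $S_m$ be the mean squared distance from the midpoint over a Euclidean union of two unit balls one unit apart. Put
\[
b_m=\frac{\kq_m}{2}\,\Gamma\Big(1+\frac2m\Big)U_m^{-2/m}\Big\{\frac{m-2}{4m^2}+\frac{(m+2)S_m}{m^3}\Big\}.
\]
This is positive for all $m$; for $m=1$ use $S_1=3/4$.

\medskip\noindent(a) Let $f$ be smooth and positive, and put $t=|y|$ and $T=nf(z)U_mt^m$. In normal coordinates at $z$ scaled by $t$, the squared distance and the volume element are smooth perturbations of the Euclidean ones of order $t^2$. So the volume of $U(x,x')$ and the Jacobian of $(z,y)\mapsto(x,x')$ have relative corrections equal to $t^2$ times continuous functions of $(z,y/t)$, plus $o(t^2)$. Expanding $f$ to second order and averaging over the direction of $y$, the right side of \eqref{eq:mean} becomes
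\[
\kq_m\int_Mf\int_0^\infty e^{-T}\Big[1+t^2\Big\{g_1+Tg_2+\frac{f\Delta f-|\nabla f|^2}{4mf^2}-\frac{TS_m\Delta f}{2mf}\Big\}\Big]dT\,dz+o(n^{-2/m}).
\]
The continuous functions $g_1,g_2$ depend only on $(M,\rho)$. Integrating in $T$, and using $\int f^{-2/m}\Delta f=(2/m)\int f^{-1-2/m}|\nabla f|^2$, we obtain
\[
\E\C_n=\frac{\kq_m}{2}n+n^{1-2/m}\int_M\big(g_0-b_m|\nabla\log f|^2\big)f^{1-2/m}+o(n^{1-2/m}),
\]
with $g_0$ continuous and independent of $f$.

Let $\varphi$ be a Morse function on $M$, and take $f$ proportional to $2+\cos(j\varphi)$. The last integral tends to $-\infty$ as $j\to\infty$. For a large fixed $j$, the mean of $\C_n$ therefore differs from its value under the uniform density by order $n^{1-2/m}$. This is of order $\sqrt n$ for $m=4$, and larger for $m\ge5$.

\medskip\noindent(b) Rescale so that $\mathrm{vol}(M)=1$. Let $j=\delta n^{1/m}$ for a small constant $\delta$, and put $f_a=1+a\{\cos(j\varphi)-\int\cos(j\varphi)\}$. Let $F(a)$ be the right side of \eqref{eq:mean} for $f_a$. Each derivative in $a$ brings down at most a factor $C(1+n\,\mathrm{vol}\,U)$, so $|F^{(4)}|\le C$ on $[-1/4,1/4]$, uniformly in $n$.

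Differentiate twice at $a=0$ and rescale $y$ by $n^{-1/m}$. Since $\nabla\varphi\ne0$ almost everywhere, the terms oscillating in $j\varphi(z)$ vanish by the Riemann--Lebesgue lemma. Dominated convergence gives $F''(0)/2\to\int_M\Theta(\delta\nabla\varphi)$, where
\[
\Theta(\varpi)=\int_{\mathbb R^m}e^{-T}\Big\{\tfrac12\cos(\varpi\cdot y)-T\chi\cos(\varpi\cdot y/2)+\tfrac14T^2\chi^2\Big\}dy .
\]
Here $T=U_m|y|^m$, and $\chi$ is the mean of $x\mapsto\cos(\varpi\cdot x)$ over the Euclidean set $U(-y/2,y/2)$.

Expand in $\varpi$. The constant term $\frac12-T+\frac14T^2$ integrates to zero. After averaging over directions, the quadratic term is
\[
\frac{|\varpi|^2|y|^2}{m}\Big(-\frac14+\frac T8+\frac{TS_m}{2}-\frac{T^2S_m}{4}\Big).
\]
Integrating gives $\Theta(\varpi)=-b_m|\varpi|^2+O(|\varpi|^4)$, so $\lim F''(0)<0$ for small $\delta$.

Take $a=j^{-s}$. Then $f_{\pm a}$ have bounded $s$-H\"older norms, and $F(a)+F(-a)-2F(0)\le-ca^2$ for large $n$. For one of the two signs, $\E\C_n$ is thus shifted by at least $cna^2\asymp n^{1-2s/m}$. This is at least of order $\sqrt n$ when $s\le m/4$, and larger when $s<m/4$. \qed

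\section{Proofs of the remaining results}

We use the Mecke formula for Poisson processes \cite[Chapter 4]{LP} throughout.

\subsection{Proof of Lemma~\ref{lem:small}}

At distances $O(R)$, every system has a symmetric distance within a factor two of the Riemannian one. The intensity of points whose distance from a given point lies in $dt'$ is at most $Ct'^{m-1}dt'$. In particular, ties at these distances have probability zero.

Cover the space by $O(V)$ balls of radius $t/5$. Outside an event of probability $CVe^{-ct}$, each contains two points, and then all edges have length at most $t$. Along a directed path, edge lengths decrease until the mutual pair is reached. The expected number of sequences of distinct points with
\[
t\ge\rho(x_0,x_1)>\dots>\rho(x_{j-1},x_j)
\]
is at most $V(Ct^m)^j/j!$. This is at most $Ve^{-t}$ when $j=\lceil C't^m\rceil$ and $C'$ is large. If there is no such sequence, every component lies in a ball of radius $Ct^{m+1}$. By another covering and a Poisson tail bound, outside an event of probability $CVe^{-t}$ no such ball has more than $Ct^{m(m+1)}\le t^{13}$ points. \qed

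\subsection{Proof of Lemma~\ref{lem:tie}}

Let $\omega$ be the configuration and $\omega_0$ its part in $B_{4a}$. For distinct $x_0,x_1,x_2\in\omega_0$, call $\big||x_0-x_1|-|x_0-x_2|\big|$ the \emph{gap} of the triple with apex $x_0$ and ends $\{x_1,x_2\}$. Let $\Delta$ be the minimum of $1$, the smallest interpoint distance in $\omega_0$, and the \emph{second} smallest gap. We claim that
\begin{equation}\label{eq:gap}
\Pp(\Delta\le\delta)\lesssim\delta^{\min(m,2)},\qquad n^{-2}\le\delta\le1 .
\end{equation}

Two points are within $\delta$ of each other with probability $\lesssim\delta^m$. For two gaps, the Mecke formula reduces the claim to a bound on the Lebesgue measure of configurations of at most six points. There are three cases.
\begin{itemize}
\item An end of one triple does not belong to the other. Integrating over it first, and then over an end of the other triple, confines each to a shell of width $2\delta$. The measure is $\lesssim\delta^2$.
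\item The triples have the same points and different apexes $x_0,x_1$. Then $x_2$ lies within $\delta$ of both spheres of radius $|x_0-x_1|$ about $x_0$ and $x_1$. If $|x_0-x_1|\ge10\delta$, these spheres are transversal (disjoint if $m=1$), and the measure is $\lesssim\delta^2$. Otherwise it is $\lesssim\delta^m$.
\item The triples have the same ends $x_1,x_2$ and different apexes. Each apex lies in a slab of width $\lesssim\delta/|x_1-x_2|$. Integrating $\min(1,\delta^2/|x_1-x_2|^2)$ gives $\lesssim\delta^{\min(m,2)}$.
\end{itemize}
This proves \eqref{eq:gap}. Note that $\eps^{\min(m,2)}\lesssim u^{-4/3}$.

Let $\mathcal G$ be the event that every ball of radius $\ell$ contains at least three points; its complement is negligible. Let $A$ be the event that $|\omega_0|\le R^4$, that $\Delta\ge100\eps$, and that some $x_0\in B_a$ has different nearest neighbors in $\omega_0$ for the two distances, $x_1$ for $\rho_1$ and $x_2$ for $\rho_2$, both within distance $3\ell$. On $\mathcal G\cap\{|\omega_0|\le R^4,\Delta\ge100\eps\}$, the two graphs coincide unless $A$ occurs. On $A$, this triple has gap at most $2\eps$, and every other gap is at least $\Delta$.

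On $A$, define $\omega^\pm$ by moving $x_2$, with its mark, along the ray from $x_0$ by $\pm t$, where $t$ is uniform on $[\Delta/20,\Delta/10]$. This changes every gap, and $\Delta$, by at most $\Delta/5$. All other comparisons within $\omega_0$ thus keep their outcomes, for both distances. Since $t\ge5\eps$, the point $x_0$ chooses $x_1$ in $\omega^+$ and $x_2$ in $\omega^-$. Hence, on $A\cap\mathcal G$,
\begin{equation}\label{eq:move}
N_{\rho_1}(\omega)=N_{\rho_2}(\omega^+),\qquad N_{\rho_2}(\omega)=N_{\rho_2}(\omega^-).
\end{equation}

Consider the images of the measure $\one_AW\,d\Pp$ under the two moves. Apply the Mecke formula to $x_2$, sum over the at most $R^8$ choices of $(x_0,x_1)$, and use polar coordinates about $x_0$. For a given new position of $x_2$, its old distance from $x_0$ ranges over an interval of length $4\eps$. The displacement has density $20/\Delta$. The ratios of the intensities and of the polar Jacobians at the two positions are bounded, because $\Delta\le|x_0-x_2|$. The images therefore have densities $S_\pm$ with respect to $\Pp$, which depend only on $\omega_0$ and satisfy
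\[
|S_\pm|\lesssim\frac{\eps}{\Delta}\,\one\{\Delta\ge80\eps\}.
\]

Put $S=S_+-S_-$. It is tame, and $\E S=0$ because both images have total mass $\E[\one_AW]$. Summing \eqref{eq:gap} over dyadic values of $\Delta$ gives $\E S^2\lesssim u^{-4/3}$. By \eqref{eq:move}, the measure $\Law_{\rho_1}(W)-\Law_{\rho_2}(W+S)$ comes only from $\{\Delta<100\eps\}$ and from negligible events. By \eqref{eq:gap}, its norm is $\lesssim u^{-4/3}$. \qed

\subsection{Proof of Lemma~\ref{lem:good}}

In each case the number of points exceeds $e^{K/2}$ with negligible probability, so only the types matter.

Consider first a torus with the flat distance. By Lemma~\ref{lem:small} with $t=K^{1/14}$, outside an event of probability $\lesssim e^{-cK^{1/14}}$ all components have at most $K$ vertices and diameter at most $K$. A component is the NN graph of its own vertex set. By scaling, the expected number of such sets with a given type that is not good is $\lesssim(CK)^{mK}e^{-K^2}$. There are at most $K^{K+1}$ types with at most $K$ vertices. The failure probability is thus $\lesssim e^{-K^{1/15}}=e^{-L^{1/60}}$.

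For a patched torus, apply Lemma~\ref{lem:tie} with $W=1$ and use $|S|\lesssim1$.

For $M_{v_0}$, take $u=v_0$ and couple a chart $B_R$ with the corresponding patch of $\T$. By Lemma~\ref{lem:small}, the components meeting $B_{R/2}$ agree outside a negligible event. A union bound over $O(v_0)$ charts gives a failure probability $\lesssim v_0(e^{-L^{1/60}}+v_0^{-4/3})\lesssim v_0^{-1/3}$. \qed

\subsection{Proof of Lemma~\ref{lem:res}}

Choose $cn$ disjoint balls of radius $7$, at distance at least $R$ from $O$. Call the concentric unit balls \emph{chambers}. Fix a finite cover of each concentric sphere of radius $6$ by balls of radius $1/4$ centered on it. Call a chamber \emph{active} if three conditions hold:
\begin{itemize}
\item no point has distance in $(1,5]$ from its center;
\item every ball of the cover contains at least two points;
\item the chamber does not contain exactly one point.
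\end{itemize}
These events are independent for different chambers and have probability at least $c$. So the number $J$ of active chambers is at least $cn$ outside a negligible event.

Points in an active chamber choose their neighbors inside it. An outside point at distance $t\in(5,3\ell)$ from the center has, up to $o(1)$, another outside point within $|t-6|+1/2\le t-3$, and so does not choose a point of the chamber. More distant points have no edge of length at most $\ell$ into the chamber. The contents of active chambers therefore contribute additively to $N^\flat$.

Let $\zeta_i$ be these contributions. Let $\mathcal F$ be generated by the set of active chambers and all marked points outside them. Given $\mathcal F$, the contents are independent Poisson processes conditioned not to have exactly one point. This proves (a), (b) and the first part of (c).

For a good type with $j\le K$ vertices, the configurations in $B_1^j$ on which $\rho$ and the Euclidean distance give different graphs have some gap $\lesssim n^{-2/3}$. Their measure is $\lesssim C^Kn^{-2/3}=o(e^{-K^2})$. The densities of positions and marks are bounded below. So the law of $\zeta_i$ dominates $c^Ke^{-K^2}\kappa/K!\ge e^{-2K^2}\kappa$ for every good law $\kappa$, which completes (c).

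By (c), $\vartheta$ is a mixture of translates of $\sum_i2^{-J'}\binom{J'}{i}\kappa^{*i}$, where $J'$ is binomial with at least $\sqrt n$ trials and success probability $2e^{-2K^2}$. Consequently,
\[
\|(\kappa-\delta_0)*\vartheta\|\le\E\frac{2}{\sqrt{J'+1}}\le Cn^{-1/4}e^{K^2}\le e^{-K}.
\]
Since $\chi$ is a convolution of at most $e^{K/2}$ good laws, telescoping gives \eqref{eq:smooth}. \qed

\subsection{Proof of Lemma~\ref{lem:swap}}

We may replace $N$ by $N^\flat$. Let $j_0=2\lceil L^2\rceil$. Classify the components of the two systems by the distance $t$ from the chart center to their closest vertex. A component has level $0$ if $t<a+3\ell_1$. It has level $j\in\{1,\dots,j_0\}$ if $a+3\ell_1j\le t<a+3\ell_1(j+1)$. Let $Z_j$ be the multiset of components of level $j$ in the two systems together, and let $Z_\infty$ contain all other components of all systems.

For $j\ge1$, $Z_j$ depends only on points at radius between $a+3\ell_1j-\ell_1$ and $a+3\ell_1(j+1)+\ell_1$. These annuli lie in $B_{2a}\setminus B_a$. Put $\partial_j=\delta_{Z_j}-\delta_0$. With products denoting convolution,
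\[
\prod_{j=1}^{j_0}\delta_{Z_j}=\prod_{j=1}^{j_0}\partial_j+\sum_{i=1}^{j_0}\Big(\prod_{j=1}^{i-1}\partial_j\Big)\prod_{j=i+1}^{j_0}\delta_{Z_j}.
\]
Multiply by $(S_1-S_2)\delta_{Z_0}\delta_{Z_\infty}$ and take expectations. In the $i$th term of the sum, $Z_i$ is absent. Hence
\[
(S_1-S_2)\,\delta_{Z_0}\prod_{j=1}^{i-1}\partial_j
\qquad\text{and}\qquad
\delta_{Z_\infty}\prod_{j=i+1}^{j_0}\delta_{Z_j}
\]
depend on disjoint regions and are independent. The first has mean zero, because exchanging the two configurations on $B_{2a}$ preserves their joint law and $Z_0,\dots,Z_{j_0}$, and changes the sign of $S_1-S_2$.

It remains to bound $\E[(S_1-S_2)\delta_{Z_0}\delta_{Z_\infty}\prod_j\partial_j]$. Apply Lemma~\ref{lem:res} to the larger part of $\Sigma$, with $O$ containing the chart if the chart lies there. The $\zeta_i$ are summands of $Z_\infty$. The event $J<cn$ has probability at most $e^{-cn}$ and contributes a negligible amount. Otherwise, split the $\zeta_i$ into $j_0$ groups of size at least $\sqrt n$.

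Integrate first over the $\zeta_i$, and then over the marks in $Z_1,\dots,Z_{j_0}$. Given the positions, these marks are independent of each other and of the remaining factors. Pair the $j$th group with $\partial_j$. By \eqref{eq:smooth}, the norm is at most
\[
\E\Big[|S_1-S_2|\prod_{j=1}^{j_0}\Xi_j\Big],
\]
where $\Xi_j=e^{-K/2}$ if the level-$j$ components of each of the two systems form a good collection, up to a harmless factor two, and $\Xi_j=2$ otherwise.

One of the systems is a torus, and the other has the same law on $B_{2a}$. Lemma~\ref{lem:good} therefore gives $\E\Xi_j\le1/10$. The $\Xi_j$ with even $j$ are independent of each other and of $S_1,S_2$. So the bound is $\lesssim2^{j_0/2}10^{-j_0/2}$, which is negligible. \qed

\subsection{Proof of Lemma~\ref{lem:inv}}

Replace $N$ by $N^\flat$ in $\Sigma$; the error is negligible since $2^k\le n$. Write
\[
(\delta_0-\sb)^{*k}=\E\prod_{j=1}^k(\delta_0-\chi_j),
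\]
where $\chi_j$ is the law of $N$ given the positions in the $j$th of $k$ independent copies of the torus. Apply Lemma~\ref{lem:res} to the larger part of $\Sigma$, away from the ball on which $W$ depends, and split the $\zeta_i$ into $k$ groups. By \eqref{eq:smooth}, independence and Lemma~\ref{lem:good}, the norm is at most $q^k\,\E|W|$ plus a negligible term, where
\[
q\le e^{-K/2}+L^C\big(e^{-L^{1/60}}+u^{-4/3}\big)\le\max\big(e^{-L^{1/70}},u^{-7/6}\big).
\]
The choice of $k$ gives $q^k\le u^{-7/6}$. \qed

\subsection{Proof of Lemma~\ref{lem:deloc}}

Assume $v\ge n/2$; the other case is symmetric. Let $c_0$ and $p$ be as in the definition of admissibility. By \eqref{eq:coupling} and continuity, there is $x_*\in M$ with $\|p_{x_*}-p\|_\infty\le n^{-\beta}\le\tau$. Use the unit $r=\{c_0/(vf(x_*))\}^{1/m}$.

The ball of radius $\tau^{1/s}$ about $x_*$, in the original metric, contains $I\gtrsim n$ disjoint charts $B_{40R}$. In each, the marked intensity is $c_0p+O(\tau)$. Let $\Sigma_i$ be $\Sigma$ patched, on the ball $B_{10R}$ of the $i$th chart, with the flat distance and the intensity $\gamma$. Let $\Lambda_i$ be the likelihood ratio for this change of intensity. It is tame, has mean one, and is at most $2$ when the ball has at most $R^4$ points. Let $S_i$ be $S$ evaluated in the $i$th chart.

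By Lemma~\ref{lem:swap} with $a=5R$, the measure
\begin{equation}\label{eq:plant}
\Law_{\Sigma_i}(1)*\Law_\gamma(S)-\Law_{\Sigma_i}(S_i)*\sb_\gamma
\end{equation}
is negligible. By Lemma~\ref{lem:tie} with $a=10R$, up to errors of norm $\lesssim u^{-4/3}$,
\[
\Law_{\Sigma_i}(1)=\Law_\Sigma(\Lambda_i+T_i),\qquad
\Law_{\Sigma_i}(S_i)=\Law_\Sigma(\Lambda_iS_i+T_i').
\]
Here $T_i,T_i'$ are centered functions of the $i$th chart with $L^2$ norms $\lesssim u^{-2/3}$.

The weights belonging to different $i$ are independent. The weights $\Lambda_i+T_i$ have mean one and $L^2$ norm $\lesssim1$. The weights $\Lambda_iS_i+T_i'$ have mean zero and $L^2$ norm $\lesssim\|S\|_2+u^{-2/3}$. Hence
\[
\Big\|\frac1I\sum_i\Law_{\Sigma}(\Lambda_i+T_i)-\lambda\Big\|\lesssim n^{-1/2},\qquad
\Big\|\frac1I\sum_i\Law_{\Sigma}(\Lambda_iS_i+T_i')\Big\|\lesssim n^{-1/2}\big(\|S\|_2+u^{-2/3}\big).
\]
Average \eqref{eq:plant} over $i$, and use $\|\Law_\gamma(S)\|\le\|S\|_2\lesssim1$ and $u\le n$. \qed

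\subsection{Proof of Lemma~\ref{lem:reg}}

Lemma~\ref{lem:deloc} with $S=\bar W$ gives, for every admissible $\gamma$,
\begin{equation}\label{eq:Kbound}
\|\K(\gamma)\|_\lambda\le u^{o(1)}(n^{-1/2}+u^{-7/6}).
\end{equation}
Let $\|h\|_\infty\le\tau$. The likelihood ratio of $\gamma+th$ with respect to $\gamma$ is $e^{-t\int h}\prod(1+th/\gamma)$, the product being over the marked points. It is entire in $t$, and has $L^2$ norm $1+o(1)$ for complex $|t|\le4$. So $t\mapsto\K(\gamma+th)$ is entire, with norm $\lesssim3^k$, hence at most $n$, on that disc. On $[-1,1]$ it therefore differs negligibly from its Taylor polynomial of degree $\lceil L^2\rceil$.

For real $|t|\le1$ the intensity $\gamma+th$ is admissible, so this polynomial obeys \eqref{eq:Kbound}. Markov's inequality states that a real polynomial $P$ of degree $j$ satisfies $\max_{[-1,1]}|P'|\le j^2\max_{[-1,1]}|P|$. Apply it twice, after convolving with $\lambda$ and integrating against a function bounded by one. The first two derivatives at $t=0$ then also obey \eqref{eq:Kbound}. Rescaling $h$ costs a factor $\tau^{-2}=u^{o(1)}$, and polarization gives the mixed derivative. \qed

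\end{document}
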